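# Autoresonant acceleration of solitons and unbounded waves in the $\mathcal{PT}$-symmetric Manakov system

Claude

*Autonomous unpublished manuscript*

**Abstract.** In the unbroken phase, every solution of the parity-time ($\mathcal{PT}$-) symmetric Manakov system has bounded power. Pelinovsky, Zezyulin, and Konotop conjectured that the $H^1$ norm is bounded as well. This conjecture is disproved here. For focusing nonlinearity and any nonzero gain-loss coefficient below the symmetry-breaking threshold, Baire-generic initial data give solutions that are unbounded in every Sobolev space of positive order. Such data can be smooth and arbitrarily small. The mechanism is autoresonance between a soliton in one linear eigenmode of the coupler and a weak chirped wave in the other. It is proved that a wave of norm $O(T^{-1/2})$ increases the wavenumber of the soliton in proportion to $\ln(1+t/T)$, over any prescribed multiple of the time $T$.

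## I. Introduction

A medium with balanced gain and loss can behave much like a conservative one. At the linear level this is expressed by the real spectra of $\mathcal{PT}$-symmetric operators (Bender and Boettcher, 1998). How much of the resemblance survives in the presence of nonlinearity is a central theme of the review by Konotop, Yang, and Zezyulin (2016).

A basic test case is a pair of linearly coupled nonlinear Schrödinger (NLS) equations, one with gain and one with loss. This model supports solitons (Driben and Malomed, 2011) and breathers (Barashenkov *et al.*, 2012). Pelinovsky, Zezyulin, and Konotop (2015) proved that its solutions exist globally in $H^1$ and grow at most exponentially. For the Manakov nonlinearity and unbroken $\mathcal{PT}$ symmetry, they showed that the $L^2$ norm stays bounded. Simulations of the focusing system led them to conjecture that the $H^1$ norm of every solution stays bounded too. The conjecture is recorded in Sec. V.A of the review. Destyl, Nuiro, and Poullet (2017) addressed it and obtained further bounds on finite time intervals. To our knowledge, it has remained open.

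In this article we show that the conjecture fails for generic data. The reason is that gain and loss can supply unlimited momentum while the power stays bounded.

Our argument builds on three known ideas.

- Phase locking of solitons to an externally imposed wave, or autoresonance, was studied by Aranson, Meerson, and Tajima (1992), Friedland and Shagalov (1998), and Cohen (2000). Here there is no external drive: the wave belongs to the solution, and the reaction of the soliton on it must be controlled.
- For that control we use the factorization of the linearized NLS operators (Chang *et al.*, 2007), which Martel (2022) and Li and Lührmann (2024) applied to asymptotic stability.
- The passage from large finite amplification to unbounded orbits by the Baire theorem follows Hani (2014).

## II. The model and its basic properties

### A. Power and momentum

We consider the system

$$
i\psi_t+\psi_{xx}+(\kappa\sigma_1-i\gamma\sigma_3)\psi+2|\psi|^2\psi=0,\qquad 0<\gamma<\kappa, \tag{1}
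$$

where $x\in\mathbb R$, $\psi=(\psi_1,\psi_2)^T$, $|\psi|^2=|\psi_1|^2+|\psi_2|^2$, and $\sigma_{1,3}$ are Pauli matrices. Any focusing Manakov coefficient can be scaled to 2, and the sign of the coupling is reversed by $\psi_2\to-\psi_2$. We write $\langle f,g\rangle=\int f\bar g$ and denote the spatial $L^p$ norm by $\|\cdot\|_p$. An overdot stands for $d/dt$.

Put $\varepsilon=\gamma/\kappa=\sin\delta$ and $\omega=\sqrt{\kappa^2-\gamma^2}=\kappa\cos\delta$. The matrix in (1) has eigenvalues $\pm\omega$, with unit eigenvectors

$$
\mathbf e_+=\tfrac1{\sqrt2}(1,e^{i\delta})^T,\qquad \mathbf e_-=\tfrac1{\sqrt2}(-ie^{i\delta},i)^T,\qquad \mathbf e_-^\dagger\mathbf e_+=\varepsilon .
$$

As in Barashenkov *et al.* (2012), we expand the field in these eigenvectors, $\psi=e^{-i\omega t}(u\,\mathbf e_-+v\,\mathbf e_+)$. With $\Omega=2\omega$, this gives

$$
\begin{gathered}
iu_t+u_{xx}+Vu=0,\qquad iv_t+v_{xx}+(V+\Omega)v=0,\\
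V=2|u|^2+2|v|^2+4\varepsilon\operatorname{Re}(\bar uv).
\end{gathered} \tag{2}
$$

Since $V$ is real, the quantities

$$
\|u\|_2,\qquad \|v\|_2,\qquad |\langle v,u\rangle| \tag{3}
$$

are conserved. Hence $\|\psi\|_2$ is bounded, and the standard $L^2$ theory of the cubic equation applies (Tsutsumi, 1987; Cazenave, 2003). Solutions are global and depend continuously on the data in $L^2$. On a given bounded time interval, their $L^4_tL^\infty_x$ norm is controlled by the $L^2$ norm of the data. Sobolev and Schwartz regularity persist.

The momentum, in contrast, is not conserved:

$$
\frac d{dt}\operatorname{Im}\int\psi^\dagger\psi_x\,dx=2\gamma\operatorname{Im}\int\psi^\dagger\sigma_3\psi_x\,dx .
$$

Nevertheless, (1) is Galilean invariant. Setting $v=0$ gives exact solitons of any amplitude and velocity.

### B. Main results

Let $H^\infty=\bigcap_jH^j$, with its Fréchet topology.

**Theorem 1.** *Let $0<\gamma<\kappa$ and $j\in\{1,2,\dots,\infty\}$. There is a dense $G_\delta$ set of initial data in $H^j(\mathbb R;\mathbb C^2)$ for which the solution of (1) satisfies*

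$$
\limsup_{t\to\pm\infty}\|\psi(t)\|_{H^s}=\infty\qquad\text{for every }s>0 .
$$

The restriction $s>0$ is sharp because of (3). The restriction $\gamma>0$ is sharp too, since at $\gamma=0$ conservation of power and energy bounds the $H^1$ norm. For $\gamma\ge\kappa$ even the power can diverge (Pelinovsky, Zezyulin, and Konotop, 2015). Thus *all $H^1$ solutions of the focusing system are bounded if and only if gain and loss are absent*.

Theorem 1 will be deduced from the following description of the growth mechanism.

**Theorem 2.** *Let $0<\gamma<\kappa$, $0<a<\sqrt{2\omega}$, and $\Lambda>1$. For all sufficiently large $T$ there is $v_T\in C_c^\infty(\mathbb R)$, with $\|v_T\|_{H^j}\le C_jT^{-1/2}$ for each finite $j$, that has the following property. The solution of (1) with*

$$
\psi(0,x)=a\operatorname{sech}(ax)\,\mathbf e_-+v_T(x)\,\mathbf e_+
$$

*satisfies, for $0\le t\le(\Lambda-1)T$ and some real functions $\theta,X,\xi$,*

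$$
\big\|\psi(t)-e^{i[\theta(t)+\xi(t)x]}\,a\operatorname{sech}[a(x-X(t))]\,\mathbf e_-\big\|_2\le CT^{-1/2},
$$

$$
\Big|\xi(t)-\sqrt{2\omega-a^2}\,\ln\Big(1+\frac tT\Big)\Big|\le CT^{-3/4}.
$$

*The constants $C$ and $C_j$ do not depend on $T$.*

In other words, an arbitrarily weak wave can accelerate the soliton to an arbitrarily large velocity $2\xi$ while leaving its shape almost unchanged. Sections III–V prove Theorem 2, and Sec. VI proves Theorem 1.

## III. A soliton driven by a chirped wave

The scaling $(u,v)\to a(u,v)(a^2t,ax)$ reduces the problem to (2) with a soliton of unit amplitude and

$$
\Omega=2\omega/a^2=1+k^2,\qquad k>0 .
$$

The soliton is then resonant with $v$-waves whose wavenumbers, relative to its own, are $\pm k$. It is convenient to work on the interval $T\le t\le\Lambda T$ and to start with a moving soliton. The changes of frame are undone at the end of Sec. V.

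### A. The moving frame

Let $Q=\operatorname{sech}y$, $\tau=\tanh y$, $P=Q+yQ'$, and

$$
M=1-\partial_y^2,\qquad L_-=M-2Q^2,\qquad L_+=M-6Q^2 .
$$

We shall use the identities

$$
\begin{gathered}
L_-Q=L_+Q'=0,\qquad L_-(yQ)=-2Q',\qquad L_+P=-2Q,\\
\|Q\|_2^2=2,\qquad \langle Q,P\rangle=-\langle yQ,Q'\rangle=1 .
\end{gathered}
$$

Following the usual modulation approach (Weinstein, 1985), we write

$$
u=e^{i(\theta+\xi y)}[Q(y)+r(t,y)],\qquad v=e^{i(\theta+\xi y)}p(t,y),\qquad y=x-X(t),
$$

and determine $\theta(t),\xi(t),X(t)$ from

$$
\langle\operatorname{Re}r,yQ\rangle=\langle\operatorname{Im}r,Q'\rangle=\langle\operatorname{Im}r,P\rangle=0 . \tag{4}
$$

The Jacobian of these conditions at $r=0$ is triangular with nonzero diagonal. By the implicit function theorem, the parameters continue as $C^1$ functions of $t$ as long as $\|r\|_2$ is small. Our data will have $\|u\|_2=\|Q\|_2$, so that

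$$
2\langle\operatorname{Re}r,Q\rangle=-\|r\|_2^2 . \tag{5}
$$

Define

$$
\begin{gathered}
\alpha=\dot\theta-\xi\dot X+\xi^2-1,\qquad \beta=\dot\xi,\qquad \nu=\dot X-2\xi,\\
\mathcal G=\alpha+\beta y+i\nu\partial_y,\qquad \lambda=|\alpha|+|\beta|+|\nu| .
\end{gathered}
$$

The potential is $V=2Q^2+4Q\operatorname{Re}(r+\varepsilon p)+V_2$, where $V_2=2|r|^2+2|p|^2+4\varepsilon\operatorname{Re}(\bar rp)$. System (2) becomes

$$
ir_t-L_+\operatorname{Re}r-iL_-\operatorname{Im}r+4\varepsilon Q^2\operatorname{Re}p+N=\mathcal GQ+\mathcal Gr, \tag{6}
$$

$$
ip_t-L_-p+\Omega p-\mathcal Gp=-(V-2Q^2)p, \tag{7}
$$

with $N=V_2(Q+r)+4Qr\operatorname{Re}(r+\varepsilon p)$.

Pair the real part of (6) with $Q'$ and $P$, and its imaginary part with $yQ$. Using (4) and (5), we find

$$
\beta=-4\varepsilon\langle\operatorname{Re}p,Q^2Q'\rangle+e_\beta,\qquad
\alpha=4\varepsilon\langle\operatorname{Re}p,Q^2P\rangle-\|r\|_2^2+e_\alpha, \tag{8}
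$$

$$
|e_\alpha|+|e_\beta|+|\nu|\le C\big(\|N\|_1+\lambda\min\{\|r\|_2,\|r\|_\infty\}\big). \tag{9}
$$

The acceleration $\beta$ is *linear* in the radiation field $p$. This is due to the nonorthogonality of $\mathbf e_\pm$, and the linear term disappears at $\gamma=0$.

### B. The chirped wave

A resonant scattering state of $L_-$ is $(\tau+ik)e^{-iky}=(\tau-\partial_y)e^{-iky}$. Integration by parts gives the acceleration that it produces:

$$
\begin{aligned}
c_0&:=-4\varepsilon\int Q^2Q'(\tau+ik)e^{-iky}dy=-4\varepsilon\int(2Q^3-3Q^5)e^{-iky}dy\\
&=\frac{\pi\varepsilon}2(1+k^2)^2\operatorname{sech}\frac{\pi k}2>0 .
\end{aligned} \tag{10}
$$

Here we used the Fourier transforms $\widehat Q=\pi\operatorname{sech}(\pi k/2)$, $\widehat{Q^3}=(1+k^2)\widehat Q/2$, and $\widehat{Q^5}=(9+k^2)\widehat{Q^3}/12$.

Choose a real $A\in C_c^\infty(\mathbb R)$ such that $A(n)=(2k/c_0)e^{-n/(2k)}$ for $-1\le n\le k\ln\Lambda+1$. Set

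$$
W(t,x)=\frac1{\sqrt{Tt}}\,A\Big(\frac x{2t}\Big)\exp\Big[i\Big(\frac{x^2}{4t}+\Omega t\Big)\Big].
$$

This is an almost free wave. Indeed, $|iW_t+W_{xx}+\Omega W|=\frac14T^{-1/2}t^{-5/2}|A''(x/2t)|$, whose $L^1$ norm is $O(T^{-2})$.

Let $n=X/(2t)$ be the wavenumber of $W$ at the position of the soliton. We introduce the detuning $\eta$, the relative phase $\phi$, and the deviation $d$ from the intended trajectory:

$$
\eta=n-\xi+k,\qquad \phi=\frac{X^2}{4t}+\Omega t-\theta,\qquad d=n-k\ln\frac tT .
$$

Differentiation gives the exact equations

$$
\dot\eta=\frac{k-\eta+\nu/2}t-\beta,\qquad
\dot\phi=2k\eta-\eta^2+(\eta-k)\nu-\alpha,\qquad
\dot d=\frac{\nu/2-\eta}t . \tag{11}
$$

In the moving frame the wave is

$$
w=e^{-i(\theta+\xi y)}W=(Tt)^{-1/2}A\Big(n+\frac y{2t}\Big)e^{i[\phi+(\eta-k)y+y^2/(4t)]}.
$$

For $|d|\le1$, its value at $y=0$ is

$$
B(t)=\frac{2k}{c_0t}\,e^{-d/(2k)}e^{i\phi}. \tag{12}
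$$

If also $\eta^2\le1/T$, Taylor's formula gives

$$
\begin{aligned}
|w-Be^{-iky}|&\le CT^{-1}(|\eta|+T^{-1})(1+y^2),\\
|w_y+ikw-i\eta Be^{-iky}|&\le CT^{-2}(1+y^2).
\end{aligned} \tag{13}
$$

We now decompose the radiation as

$$
p=p_0+q,\qquad p_0=(\tau+ik)w .
$$

Applied to $p_0$, the operator on the left of (7) gives $2Q^2(w_y+ikw)-i\nu Q^2w$, up to the residual of $W$. Therefore

$$
iq_t-L_-q+\Omega q-\mathcal Gq=F:=-2i\eta B\,Q^2e^{-iky}+f, \tag{14}
$$

$$
f=-(V-2Q^2)p+i\nu Q^2w+O_{L^1}(T^{-2}). \tag{15}
$$

### C. Phase locking

To see which initial data should be chosen, drop the remainders in (8) and (11) for a moment. What is left is the pendulum system

$$
\dot\phi\approx2k\eta,\qquad \dot\eta\approx-\frac kt(2\cos\phi-1).
$$

It has a stable equilibrium at $\eta=0$, $\phi=\phi_*:=-\pi/3$. Accordingly, at $t=T$ we prescribe

$$
X=0,\qquad \xi=k,\qquad \theta=\Omega T-\phi_*,\qquad r=q=0 . \tag{16}
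$$

Then $\eta=d=0$ and $\phi=\phi_*$ initially. The function $v(T,x)=(\tanh x+ik)W(T,x)$ is smooth and compactly supported. Its norm in each $H^j$ is $O(T^{-1/2})$, because $x/T$ is bounded on its support.

It remains to prove that the locking persists in the full system until $t=\Lambda T$.

## IV. Linear waves on the soliton background

### A. Supersymmetry and reduction to free waves

Let $D=\partial_y+\tau$, $D^\dagger=-\partial_y+\tau$, and $R=D^2+2Q^2$. Then

$$
D^\dagger D=L_-,\qquad DD^\dagger=M,\qquad RD^\dagger=MD,\qquad D^2L_+=MR .
$$

The last two relations follow from the operator identities $[M,D]=2Q^2D^\dagger$ and $MQ^2+Q^2L_-+2D^2Q^2=0$, which are checked by differentiation. Consequently,

$$
DL_-=MD,\qquad RL_-=MD^2,\qquad R(D^\dagger)^2=D^2R^\dagger=M^2 . \tag{17}
$$

The kernels of $D$, $D^2$, and $R$ are spanned by $\{Q\}$, $\{Q,yQ\}$, and $\{Q',P\}$, respectively.

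Define

$$
z=(1+\partial_y)^{-1}Dq,\qquad \zeta=\tfrac12\langle q,Q\rangle,\qquad
\rho=M^{-1}(R\operatorname{Re}r+iD^2\operatorname{Im}r).
$$

These transformations are inverted by

$$
\begin{aligned}
q&=D^\dagger(1-\partial_y)^{-1}z+\zeta Q,\\
r&=(D^\dagger)^2M^{-1}\operatorname{Re}\rho+iR^\dagger M^{-1}\operatorname{Im}\rho-\tfrac12\|r\|_2^2\,P .
\end{aligned} \tag{18}
$$

Indeed, $DD^\dagger=M$ and (17) give (18) up to elements of the three kernels. The ranges of $D^\dagger$, $(D^\dagger)^2$, and $R^\dagger$ are orthogonal to $\{Q\}$, $\{Q,yQ\}$, and $\{Q',P\}$. The definition of $\zeta$, together with (4) and (5), therefore fixes the remaining coefficients.

The operators $M^{-1}$ and $(1\pm\partial_y)^{-1}$ are convolutions with decaying exponentials. Hence the linear maps in the definitions of $z,\rho$ and in (18) are bounded on every $L^p$, $1\le p\le\infty$, and preserve the Schwartz class.

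The commutators of the maps $q\mapsto z$ and $r\mapsto\rho$ with $i\mathcal G$ have norm $O(\lambda)$ on $L^2$. To see this, write $M\rho=D^2r+Q^2(r+\bar r)$. Commutation with $y$ lowers the order of an operator, and commutation with $\partial_y$ differentiates its coefficients. The antilinear term is exponentially localized and is smoothed by $M^{-1}$.

Finally, the map $r\mapsto\rho$ annihilates $i\mathcal GQ=i\alpha Q+i\beta yQ-\nu Q'$. Equations (14) and (6) thus give

$$
iz_t+z_{yy}+k^2z-\mathcal Gz=(1+\partial_y)^{-1}DF+O_{L^2}(\lambda\|q\|_2), \tag{19}
$$

$$
i\rho_t+\rho_{yy}-\rho-\mathcal G\rho=-4\varepsilon M^{-1}D^2(Q^2\operatorname{Re}p)+O_{L^1}(\|N\|_1)+O_{L^2}(\lambda\|r\|_2). \tag{20}
$$

### B. Free waves in an accelerated frame

On a time interval $I$ we use the Strichartz spaces

$$
S=L^\infty_tL^2_y\cap L^4_tL^\infty_y,\qquad S'=L^1_tL^2_y+L^{4/3}_tL^1_y .
$$

Strichartz estimates alone lose too large a power of $T$ for our purpose. The next lemma improves them for localized sources whose frequency is away from the edge of the continuous spectrum.

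**Lemma 1.** *Let $\sigma\ne0$ be real, let $g,\tilde g$ be Schwartz functions, and let $I=[t_0,t_1]$. Suppose that $\int_I\lambda\,dt\le\delta_0:=\min\{1,\sqrt{|\sigma|}/16\}$ and*

$$
iZ_t+Z_{yy}+\sigma Z-\mathcal GZ=G+c(t)g(y)\quad\text{on }I .
$$

*Put*

$$
\mathcal J=\|Z(t_0)\|_2+\|G\|_{S'}+\|c\|_{L^\infty_t\cap L^4_t}+\|\dot c\|_{L^{4/3}_t}+\mathbf 1_{\sigma>0}\|c\|_{L^2_t}.
$$

*Then, with $C$ depending only on $\sigma,g,\tilde g$:*

*(a) $\|Z\|_S\le C\mathcal J$.*

*(b) If $\sigma>0$, then $\langle Z,\tilde g\rangle=\dot J_0+J_1$, where $\sup_I|J_0|\le C\mathcal J$ and $\|J_1\|_{L^1_t}\le C(1+|I|^{1/2})\mathcal J$.*

*Proof.* Let $\mu(t)=\int_{t_0}^t\beta$ and $\Delta=\int_{t'}^t(2\mu+\nu)$. The propagator of the homogeneous equation is

$$
U(t,t')=e^{i\Theta(t,t')}\,e^{-i\mu(t)y}\,e^{i(t-t')\partial_y^2+\Delta\partial_y}\,e^{i\mu(t')y},
$$

with a real scalar phase $\Theta$. It is unitary, and it maps $L^1$ to $L^\infty$ with norm at most $C|t-t'|^{-1/2}$. The homogeneous estimate $L^2\to S$ and the retarded estimate $S'\to S$ follow (Keel and Tao, 1998).

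Split $g=(\partial_y^2+\sigma)g_1+g_2$ into Schwartz functions as follows. If $\sigma<0$, take $g_2=0$. If $\sigma>0$, take $\hat g_1(n)=\chi(n)\hat g(n)/(\sigma-n^2)$, where $\chi\in C_c^\infty(-\sqrt\sigma,\sqrt\sigma)$ equals one for $|n|\le n_0:=\sqrt\sigma/2$. Then $\hat g_2$ vanishes on $[-n_0,n_0]$. Split $\tilde g$ in the same way.

The function $\tilde Z=Z-cg_1$ satisfies the same equation with the source $\tilde G+cg_2$, where $\tilde G=G-i\dot cg_1+c\,\mathcal Gg_1$. Moreover,

$$
\|\tilde G\|_{S'}+\|cg_1\|_S\le C\mathcal J .
$$

This proves (a) for $\sigma<0$.

Let $\sigma>0$. Up to a factor of constant modulus, $\langle U(t,t')g_2,\tilde g_2\rangle$ equals

$$
\int e^{-i(t-t')n^2+i\Delta n}\,\hat g_2(n-\mu(t'))\,\overline{\hat{\tilde g}_2(n-\mu(t))}\,dn .
$$

We have $|\mu|\le\delta_0\le n_0/8$, and $|\Delta|\le3\delta_0|t-t'|$ whenever $|t-t'|\ge1$. For such times the derivative of the phase has modulus at least $n_0|t-t'|$ on the support of the integrand. Two integrations by parts give

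$$
|\langle U(t,t')g_2,\tilde g_2\rangle|\le C(1+|t-t'|)^{-2}. \tag{21}
$$

The same bound holds for the pairs $(g_2,g_2)$ and $(\tilde g_2,\tilde g_2)$. By Young's inequality and duality, on any subinterval of $I$,

$$
\Big\|\int U(t_0,t')\,c(t')g_2\,dt'\Big\|_2\le C\|c\|_{L^2_t},\qquad
\|\langle U(t,t_0)Z_0,\tilde g_2\rangle\|_{L^2_t}\le C\|Z_0\|_2 .
$$

Compose these bounds with the homogeneous Strichartz estimate and its dual. By the lemma of Christ and Kiselev (2001), an integral operator bounded from $L^{p_1}_t$ to $L^{p_2}_t$ with $p_1<p_2$ stays bounded when the integration is restricted to $t'<t$. This covers the response in $S$ to $cg_2$, and the response of $\langle\cdot,\tilde g_2\rangle$ in $L^2_t$ to $\tilde G$. The remaining retarded bound, from $L^2_t$ to $L^2_t$, follows directly from (21). Hence

$$
\|\tilde Z\|_S+\|\langle\tilde Z,\tilde g_2\rangle\|_{L^2_t}\le C\mathcal J .
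$$

The same bound holds for $Z$, which proves (a).

For (b), the equation gives $\langle Z,\tilde g\rangle=\dot J_0+J_1$ with

$$
J_0=-i\langle Z,\tilde g_1\rangle,\qquad J_1=\langle Z,\tilde g_2\rangle+\langle Z,\mathcal G\tilde g_1\rangle+\langle G+cg,\tilde g_1\rangle .
$$

The stated bounds follow from Hölder's inequality. ∎

## V. Nonlinear dynamics of the locked soliton

We now prove Theorem 2. For the solution with data (16), define

$$
\mathcal N(I)=\|r\|_{S(I)}+T^{1/2}\|z\|_{S(I)}+\sup_I\big(|\eta|+|d|+T^{-1/2}|\phi-\phi_*|\big).
$$

The function $t\mapsto\mathcal N([T,t])$ is continuous and vanishes at $t=T$. Suppose that

$$
\mathcal N([T,t_*])\le KT^{-3/4} \tag{22}
$$

for some $t_*\le\Lambda T$ and $K\ge1$. We shall show that $K$ can then be replaced by a constant independent of $K$.

Let $h\in(0,1)$ be a small number, fixed below. In this section, $\lesssim$ denotes an inequality whose constant depends only on $\varepsilon,k,\Lambda$ and the choice of $A$. The inequality is required to hold for $T\ge T_0(K,h)$. In particular, any fixed power of $K$ can be absorbed by a spare factor $T^{-1/4}$. Under (22) we have $|d|\le1$ and $\eta^2\le1/T$, so (12)–(15) apply.

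### A. Preliminary bounds

In this subsection, time norms are taken over $[T,t_*]$. By (3), $\|p\|_2\lesssim T^{-1/2}$.

*The bound-state amplitude.* Integration by parts and (13) give

$$
|\langle p_0,Q\rangle|=\Big|\int Q(w_y+ikw)\,dy\Big|\lesssim KT^{-7/4}.
$$

The conserved quantity $|\langle p,Q+r\rangle|$ equals $|\langle p_0,Q\rangle|$ at $t=T$. Since $2\zeta=\langle p,Q+r\rangle-\langle p,r\rangle-\langle p_0,Q\rangle$, it follows that

$$
|\zeta|\lesssim T^{-1/2}\|r\|_2+T^{-5/4}.
$$

Together with (18), this shows that on every $I\subset[T,t_*]$,

$$
\sup_I(|\zeta|+\|q\|_2)\lesssim T^{-1/2}\big(\mathcal N(I)+T^{-3/4}\big). \tag{23}
$$

Also $|p_0|\lesssim1/T$, so

$$
\|p\|_{L^4_tL^\infty_y}\lesssim T^{-3/4}+\|z\|_S+T^{1/4}\sup|\zeta|\lesssim T^{-3/4}. \tag{24}
$$

*The nonlinear terms.* Put $m=\|r\|_\infty+\|p\|_\infty$, so that $\|m\|_{L^4_t}\lesssim KT^{-3/4}$. We have $\|V_2\|_1\lesssim1/T$. The definition of $N$ then gives both $\|N\|_1\lesssim m^2+m/T$ and $\|N\|_1\lesssim T^{-1/2}m$. Therefore

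$$
\|N\|_{L^{4/3}_tL^1_y}+\|N\|_{L^4_tL^1_y}\lesssim K^2T^{-5/4}. \tag{25}
$$

*The modulation parameters.* In (8) and (9) the term $\lambda\|r\|_2$ can be absorbed. This leaves $\lambda\lesssim\|p\|_\infty+\|N\|_1+\|r\|_2^2$, which gives the first bound below. The second follows by using (9) again, now with $\|r\|_\infty$:

$$
\|\lambda\|_{L^4_t}\lesssim T^{-3/4},\qquad
\big\||e_\alpha|+|e_\beta|+|\nu|\big\|_{L^1_t}\lesssim K^2T^{-1}. \tag{26}
$$

Equations (11) and (12) then imply

$$
\|\dot\eta\|_{L^{4/3}_t}\lesssim T^{-1/4},\qquad \|\dot\phi\|_{L^{4/3}_t}\lesssim K,\qquad \|\dot B\|_{L^{4/3}_t}\lesssim KT^{-1}. \tag{27}
$$

### B. Radiation

From now on, let $I=[t_0,t_1]\subset[T,t_*]$ have length at most $hT$, and take all time norms over $I$. Put

$$
\mathcal Y=\mathcal N(\{t_0\})+T^{-3/4}+h^{1/4}\mathcal N(I).
$$

Our aim is the estimate $\mathcal N(I)\lesssim\mathcal Y$. By (26), $\int_I\lambda\lesssim h^{3/4}$. For small $h$, Lemma 1 thus applies with $\sigma=k^2$, $-1$, and $-1-\Omega$.

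*The $v$ component.* By (24), (26), and Hölder's inequality, the terms of (15) obey

$$
\begin{gathered}
\|Qrp\|_{L^{4/3}_tL^1_y}\lesssim(hT)^{1/4}T^{-3/4}\mathcal N(I),\\
\big\|Q|p|^2+|V_2p|+|\nu Q^2w|\big\|_{L^{4/3}_tL^1_y}\lesssim T^{-5/4}.
\end{gathered}
$$

The last term of (15) also contributes $O(T^{-5/4})$. Hence

$$
\|f\|_{L^{4/3}_tL^1_y}\lesssim T^{-1/2}\mathcal Y . \tag{28}
$$

By (23), the commutator term in (19) obeys the same bound in $L^1_tL^2_y$.

The remaining source in (19) is a fixed Schwartz function multiplied by $c=\eta B$. From (22) and (27),

$$
\|c\|_{L^2_t}\lesssim h^{1/2}T^{-1/2}\mathcal N(I),\qquad
\|c\|_{L^\infty_t\cap L^4_t}+\|\dot c\|_{L^{4/3}_t}\lesssim T^{-5/4}.
$$

Let $\mathcal J_z$ be the quantity $\mathcal J$ of Lemma 1 for Eq. (19). We have shown that

$$
\|z\|_S\lesssim\mathcal J_z\lesssim T^{-1/2}\mathcal Y . \tag{29}
$$

*The $u$ component.* In (20), write

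$$
p=B(\tau+ik)e^{-iky}+\zeta Q+p_1 .
$$

The left side of (20) is complex linear in $\rho$, so the responses to the different sources can be estimated separately.

1. The first term produces sources of the form $Bg$ and $\bar Bg$, with fixed Schwartz functions $g$. Here $\sigma=-1$, so the $L^2_t$ norm of $B$ does not enter Lemma 1. By (27), the response is $\lesssim\|B\|_{L^\infty_t\cap L^4_t}+\|\dot B\|_{L^{4/3}_t}\lesssim T^{-3/4}$.

2. For the second term, write $\zeta=e^{i\Omega t}c$. Pairing (14) with $Q$ gives $2ie^{i\Omega t}\dot c=\langle F,Q\rangle+\langle q,\mathcal GQ\rangle$. By (22), (23), (26), and (28),
$$
\|\dot c\|_{L^{4/3}_t}+\|c\|_{L^\infty_t\cap L^4_t}\lesssim KT^{-1},\qquad \|c\|_{L^2_t}\lesssim h^{1/2}\big(\mathcal N(I)+T^{-3/4}\big).
$$
The sources are $e^{i\Omega t}cg$ and $e^{-i\Omega t}\bar cg$. Removing these exponentials from the corresponding responses changes $\sigma$ to $-1-\Omega$ and $k^2$, respectively. By Lemma 1, both responses are $\lesssim\mathcal Y$.

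3. For the third term, (13) and (18) give $\|Q^2p_1\|_{L^{4/3}_tL^1_y}\lesssim KT^{-1}+(hT)^{1/2}\|z\|_S\lesssim\mathcal Y$.

4. By (25), the last two terms of (20) have $S'$ norm $\lesssim K^2T^{-5/4}+h^{3/4}\mathcal N(I)\lesssim\mathcal Y$.

Since $\|\rho(t_0)\|_2\lesssim\mathcal N(\{t_0\})$, we obtain $\|\rho\|_S\lesssim\mathcal Y$. The term $\|r\|_2^2P$ in (18) has $S$ norm $\lesssim K^2T^{-5/4}$. Consequently,

$$
\|r\|_S\lesssim\mathcal Y . \tag{30}
$$

### C. Stability of the relative phase

The term $\zeta Q$ does not contribute to $\beta$ in (8), by parity. Equations (10), (12), (13), and (18) give

$$
\beta=\frac{2k}t\cos\phi+\operatorname{Re}\langle z,g_0\rangle+O\Big(\frac{|\eta|+|d|+T^{-1}}T\Big)+e_\beta ,
$$

where $g_0=-4\varepsilon(1+\partial_y)^{-1}D(Q^2Q')$. By Lemma 1(b) and (29),

$$
\langle z,g_0\rangle=\dot J_0+J_1,\qquad \sup_I|J_0|\lesssim T^{-1/2}\mathcal Y,\qquad \|J_1\|_{L^1_t}\lesssim\mathcal Y .
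$$

The leading term of $\alpha$ in (8) is $\operatorname{Re}(c_1B)$, with a constant $c_1$. Setting $c_2=(2k/c_0)\operatorname{Re}(c_1e^{i\phi_*})$, we have

$$
\alpha=\frac{c_2}t+O\Big(\frac{|\eta|+|d|+|\phi-\phi_*|}T+\|q\|_2+K^2T^{-3/2}\Big)+e_\alpha .
$$

Introduce a corrected detuning and the pendulum potential,

$$
\tilde\eta=\eta+\operatorname{Re}J_0-\frac{c_2}{2kt},\qquad
\Phi(\phi)=\int_{\phi_*}^\phi(2\cos\phi'-1)\,d\phi' .
$$

Notice that $|\tilde\eta-\eta|\lesssim\mathcal Y$. Equations (11) take the form

$$
\dot\phi=2k\tilde\eta+e_1,\qquad \dot{\tilde\eta}=-\frac kt\Phi'(\phi)+e_2,
$$

where

$$
\begin{aligned}
|e_1|&\lesssim|J_0|+\|q\|_2+T^{-1}(|\eta|+|d|+|\phi-\phi_*|)+K^2T^{-3/2}+|\nu|+|e_\alpha|,\\
|e_2|&\lesssim|J_1|+T^{-1}(|\eta|+|d|+T^{-1})+|\nu|+|e_\beta| .
\end{aligned}
$$

Integrating over $I$ and using (23) and (26), we find

$$
T^{-1/2}\|e_1\|_{L^1_t}+\|e_2\|_{L^1_t}\lesssim\mathcal Y .
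$$

By (22), $|\phi-\phi_*|\le KT^{-1/4}$ is small. Since $\Phi'(\phi_*)=0$ and $\Phi''(\phi_*)=\sqrt3$, the function $\Phi$ is comparable to $(\phi-\phi_*)^2$. The pendulum energy $E=\tilde\eta^2+\Phi(\phi)/t$ therefore satisfies

$$
\dot E=2\tilde\eta e_2+\frac{\Phi'(\phi)}te_1-\frac{\Phi(\phi)}{t^2}\le C\sqrt E\,\big(|e_2|+T^{-1/2}|e_1|\big).
$$

As $\sqrt{E(t_0)}\lesssim\mathcal Y$, it follows that $\sup_I\sqrt E\lesssim\mathcal Y$. Integrating also the last equation of (11), we arrive at

$$
\sup_I\big(|\eta|+|d|+T^{-1/2}|\phi-\phi_*|\big)\lesssim\mathcal Y . \tag{31}
$$

### D. Completion of the proof

Estimates (29)–(31) give

$$
\mathcal N(I)\le C_1\big[\mathcal N(\{t_0\})+T^{-3/4}+h^{1/4}\mathcal N(I)\big],
$$

with $C_1$ independent of $K$, $h$, and $T$. Fix $h$ so small that $C_1h^{1/4}\le1/2$ and Lemma 1 applies. Then

$$
\mathcal N(I)\le2C_1\big[\mathcal N(\{t_0\})+T^{-3/4}\big].
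$$

At most $\lceil\Lambda/h\rceil$ such intervals cover $[T,t_*]$. Iteration yields $\mathcal N([T,t_*])\le K_0T^{-3/4}$, where $K_0\ge1$ does not depend on $K$ or $T$.

Choose $K=2K_0$ and then take $T$ large. By continuity, the decomposition (4) and the bound (22) extend to $t_*=\Lambda T$. On the whole interval,

$$
\xi=k+k\ln\frac tT+d-\eta=k+k\ln\frac tT+O(T^{-3/4}),\qquad \|r\|_2+\|p\|_2=O(T^{-1/2}).
$$

Now shift the initial time to zero. Remove the initial phase by a constant rotation and the initial wavenumber $k$ by a Galilean transformation. Undo the scaling, renaming $T/a^2$ as $T$. Since $ak=\sqrt{2\omega-a^2}$, Theorem 2 follows. ∎

## VI. Unbounded solutions

Fix $j\in\{1,2,\dots,\infty\}$. Theorem 2 holds for solitons of arbitrarily small amplitude, and this makes the zero solution strongly unstable.

**Lemma 2.** *Let $0<s\le1$ and $\ell>0$. Every neighborhood of zero in $H^j$ contains a Schwartz datum whose solution $\varphi$ satisfies $\|\varphi(t_*)\|_{H^s}>\ell$ at some $t_*>0$.*

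*Proof.* Every Sobolev norm of $a\operatorname{sech}(ax)$ is $O(a^{1/2})$ as $a\to0$. Fix $a<\sqrt{2\omega}$ so small that the soliton lies in the interior of the neighborhood.

Apply Theorem 2 with $t_*=(\Lambda-1)T$. Restricting the Fourier transform of $\varphi(t_*)$ to the interval of radius $a$ around $\xi(t_*)$ gives, when $\xi(t_*)>a$,

$$
\|\varphi(t_*)\|_{H^s}\ge(\xi(t_*)-a)^s\,\big(c\,a^{1/2}-CT^{-1/2}\big),
$$

with an absolute constant $c>0$. As $T\to\infty$, the right side tends to $c\,a^{1/2}(\sqrt{2\omega-a^2}\ln\Lambda-a)^s$, while $v_T\to0$ in $H^j$. It suffices to choose first $\Lambda$ and then $T$ large. ∎

Next, a distant wave does not disturb this process.

**Lemma 3.** *Let $\psi$ and $\varphi$ be $H^1$ solutions of (1). Let $\psi_L$ be the solution with datum $\psi(0,x)+\varphi(0,x-L)$. For every $t_*>0$ and $0<s\le1$,*

$$
\liminf_{L\to\infty}\|\psi_L(t_*)\|_{H^s}\ge\|\varphi(t_*)\|_{H^s}.
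$$

*Proof.* Put $\varphi_L(t,x)=\varphi(t,x-L)$ and $\Psi=\psi_L-\psi-\varphi_L$. Then $\Psi(0)=0$, and

$$
\begin{aligned}
\frac d{dt}\|\Psi\|_2\le{}&C\big(1+\|\psi_L\|_\infty^2+\|\psi\|_\infty^2+\|\varphi\|_\infty^2\big)\|\Psi\|_2\\
&+C\big(\|\psi\|_\infty+\|\varphi\|_\infty\big)\big\||\psi||\varphi_L|\big\|_2 .
\end{aligned}
$$

The coefficient of $\|\Psi\|_2$ is bounded in $L^1(0,t_*)$ uniformly in $L$, by the $L^2$ theory recalled in Sec. II.A. The last term tends to zero in $L^1(0,t_*)$ by dominated convergence. Gronwall's inequality gives $\|\Psi(t_*)\|_2\to0$.

Hence $\psi_L(t_*,\cdot+L)$ converges weakly in $L^2$ to $\varphi(t_*)$. The claim follows from weak lower semicontinuity of the $H^s$ norm. ∎

*Proof of Theorem 1.* For $\ell=1,2,\dots$, let

$$
\mathcal O_\ell=\Big\{\psi(0)\in H^j:\ \sup_{t>0}\|\psi(t)\|_{H^{1/\ell}}>\ell\Big\}.
$$

This set is open, because the flow is continuous in $L^2$ and the $H^{1/\ell}$ norm is lower semicontinuous on $L^2$.

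It is also dense. Given any datum, add to it a translate of the small datum supplied by Lemma 2. Translation does not change the size of the perturbation, and by Lemma 3 the sum lies in $\mathcal O_\ell$ once the translation is large enough.

By the Baire theorem, $\bigcap_\ell\mathcal O_\ell$ is a dense $G_\delta$ set. For data in it, $\sup_{t>0}\|\psi(t)\|_{H^s}=\infty$ for every $0<s\le1$. The $H^1$ norm is bounded on bounded time intervals, so the upper limit as $t\to+\infty$ is infinite. The case $s>1$ follows by monotonicity of the norms.

Finally, the $\mathcal{PT}$ transformation $\psi(t)\mapsto\sigma_1\overline{\psi(-t)}$ maps solutions to solutions and acts on the data as a homeomorphism of $H^j$. It gives a second dense $G_\delta$ set for $t\to-\infty$. The intersection of the two sets has the required properties. ∎

## VII. Conclusions and perspectives

We have shown that unbroken $\mathcal{PT}$ symmetry in the focusing Manakov system bounds the power but no Sobolev norm of positive order. This holds however weak the gain and loss are. Because the linear eigenmodes are not orthogonal, radiation exerts a force on a soliton that is linear in the wave amplitude. The power needed to produce a given change of velocity therefore tends to zero as the process is made slower.

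This also suggests why the growth is hard to see in simulations. It requires a phase-locked wave train whose length and duration are of order $T$. For small solitons the coupling constant (10) is, in addition, exponentially small.

Several questions remain open. Theorem 1 gives no growth rate, and its data need not decay rapidly in space. It is natural to ask whether the logarithmic law of Theorem 2 can hold for all time for a single Schwartz solution. The defocusing system has no bright solitons, and our argument does not decide whether its solutions are bounded in $H^1$.
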